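\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\vec}{\mathbf}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Factorization lengths for arbitrary generating sets]{Factorization length distribution for arbitrary generating sets: the Erd\H{o}s--Lehner law without regularity hypotheses}
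\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the limiting distribution of weighted factorization lengths in a numerical semigroup with respect to an arbitrary infinite generating set $\A$. Equivalently, we find the distribution of the number of parts in a random partition of $n$ with parts in $\A$. Outside a set of $n$ of density zero, the limit is a P\'olya frequency function, that is, a B-spline with infinitely many knots. Nothing is assumed about $\A$ except $\gcd\A=1$. There are no exceptional $n$ if the counting function of $\A$ grows faster than $\log x\log\log x$, and the saddle-point formula for the number of factorizations holds if it grows faster than $(\log x)^2$. Both thresholds are best possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a set of positive integers with $\gcd\A=1$. The finite sums of elements of $\A$ form a \emph{numerical semigroup}, and we call the elements of $\A$ its \emph{generators}. They need not be minimal, and there may be infinitely many of them. A \emph{factorization} of $n$ is a vector $\vec{x}=(x_a)_{a\in\A}$ of nonnegative integers with $\sum_a ax_a=n$; in other words, it is a partition of $n$ with parts in $\A$. We write $\ZZ(n)$ for the set of factorizations of $n$, and set
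\[
p(n)=|\ZZ(n)|\qquad\text{and}\qquad A(x)=|\A\cap[1,x]|.
\]
Given real \emph{weights} $\vec{m}=(m_a)_{a\in\A}$, let $L_n=\vec{m}\cdot\vec{x}$ be the \emph{weighted length} of a uniformly random $\vec{x}\in\ZZ(n)$. If every $m_a=1$, then $L_n$ is the number of parts.

The distribution of $L_n$ has been studied from two directions. When $\A=\{n_1,\ldots,n_k\}$ is finite, $L_n/n$ converges in distribution to the law with density
\begin{equation}\label{eq:Spline}
M\Big(t;\frac{m_1}{n_1},\ldots,\frac{m_k}{n_k}\Big),
\end{equation}
a Curry--Schoenberg B-spline. This is due to Garcia, Omar, O'Neill, and Yih \cite{GOOY} for ordinary lengths and to Garcia and Udell \cite{GU} for general weights. The error bound in \cite{GU} is explicit, but it grows roughly like $k^{3k^2/2}$. That paper asks about the dependence on the number of generators and about applications to partitions.

When $\A=\Z_{>0}$, Erd\H{o}s and Lehner \cite{EL} proved that the number of parts obeys the Gumbel law. Haselgrove and Temperley \cite{HT} found the corresponding law for sets satisfying analytic regularity conditions; see also Richmond \cite{Richmond94}. Polynomial values are treated in \cite{GH} and primes in \cite{Ral}. Asymptotic formulas for $p(n)$ go back to Hardy and Ramanujan \cite{HR} and are known under various growth and arithmetic hypotheses \cite{DT,Meinardus,Richmond75,RS}. Results valid for every $\A$ are rarer. The basic one is the theorem of Bateman and Erd\H{o}s \cite{BE} that $p(n+1)/p(n)\to1$.

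We show here that the limit law for lengths also holds for every $\A$, once a set of $n$ of density zero is removed. We then find how dense $\A$ must be to guarantee that nothing has to be removed.

\medskip\noindent\textbf{Main results.}
We state the three theorems now and repeat each in the section where it is proved. Let $(E_a)_{a\in\A}$ be independent exponential random variables of mean $1$. For bounded weights, the series
\begin{equation}\label{eq:W}
W=\sum_{a\in\A}\frac{m_a}{a}(E_a-1)
\end{equation}
converges in $L^2$. Its density is the limit of the rescaled splines \eqref{eq:Spline} as more and more generators are included. For ordinary lengths it is the law found in \cite{HT}. Our contribution is its range of validity.

Suppose the weights are integers, bounded and not all zero. The values of $\vec{m}\cdot\vec{z}$, over finitely supported integer vectors $\vec{z}$ with $\sum_a az_a=0$, form a group $\delta\Z$. Here $\delta\geq1$, since $m_a/a$ is not constant when $\A$ is infinite. All weighted lengths of $n$ lie in one coset of $\delta\Z$, and we let $\lfloor t\rfloor_n$ denote the largest element of that coset not exceeding $t$. The symbol $\Rightarrow$ denotes convergence in distribution.

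\begin{thmintro}
Let $\A$ be any infinite set of positive integers with $\gcd\A=1$. There are a set $\mathcal{E}\subset\Z_{>0}$ of natural density zero and numbers $s_n\to\infty$ with the following property. For all bounded weights $\vec{m}\neq\vec{0}$ there are numbers $\mu_n$ such that, as $n\to\infty$ outside $\mathcal{E}$,
\[
\frac{L_n-\mu_n}{s_n}\Rightarrow W.
\]
If the weights are integers, then the total variation distance between $L_n$ and $\lfloor\mu_n+s_nW\rfloor_n$ tends to zero as $n\to\infty$ outside $\mathcal{E}$.
\end{thmintro}

The second theorem removes the exceptional set and makes the normalization explicit. It needs only a lower bound on $A(x)$. Define $\theta=\theta(n)>0$ by
\begin{equation}\label{eq:Saddle}
\sum_{a\in\A,\ a\leq n}\frac{a}{e^{\theta a}-1}=n.
\end{equation}

\begin{thmintro}
Let $\A$ be an infinite set of positive integers with $\gcd\A=1$. All sums and products below run over $a\in\A$ with $a\leq n$.
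\begin{enumerate}
\item Suppose $A(x)/(\log x\log\log x)\to\infty$ or, more generally, $\log A(x)\log A(x^{10})=o(A(x))$. Then Theorem A holds with
\[
\mathcal{E}=\varnothing,\qquad s_n=\frac1\theta,\qquad \mu_n=\sum_a\frac{m_a}{e^{\theta a}-1}.
\]
\item Suppose $A(x)/(\log x)^2\to\infty$ or, more generally, $(\log A(x^{10}))^2=o(A(x))$. Then
\[
p(n)\sim e^{\theta n}\prod_a\frac{1}{1-e^{-\theta a}}\cdot\bigg(2\pi\sum_a\frac{a^2}{4\sinh^2(\theta a/2)}\bigg)^{-1/2}.
\]
\end{enumerate}
\end{thmintro}

Part (b) overlaps with the results on $p(n)$ cited above, particularly Richmond's. To our knowledge, the exact threshold has not been identified before. The last theorem shows that both thresholds are exact. In particular, Theorem A is false without the set $\mathcal{E}$.

\begin{thmintro}
Let $C>0$.
\begin{enumerate}
\item There is a set $\A\ni1$, with $A(x)\geq C\log x\log\log x$ for all large $x$, for which no choice of $\mu_n$ and $s_n>0$ gives $(L_n-\mu_n)/s_n\Rightarrow W$ along all integers $n$. Here every $m_a=1$.
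\item There is a set $\A\ni1$, with $A(x)\geq C(\log x)^2$ for all large $x$, for which the asymptotic formula in Theorem B(b) is false.
\end{enumerate}
\end{thmintro}

The proofs do not use the circle method. We first show that for every $\A$ and every large $n$, the law of $L_n$ is close to a mixture of rescaled B-splines (Theorem \ref{Theorem:Mixture}). The mixing variable is the total size $Y$ of the parts that are at most $n^{1/10}$. A differential identity then forces $Y$ to be concentrated for almost all $n$.

Several ingredients are borrowed. The independent model for random partitions is Fristedt's \cite{Fristedt}. The link between the Frobenius number and coverings by simplices is Kannan's \cite{Kannan}. The appearance of mixtures parallels the finite de Finetti theorem for the simplex \cite{DF}, and our exceptional set is in the spirit of Wiman--Valiron theory \cite{Hayman}.

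\medskip\noindent\textbf{Organization.}
Section \ref{Section:Prelim} collects facts about B-splines, lattice points in simplices, and two classical distributions. Theorems A, B, and C are proved in Sections \ref{Section:A}, \ref{Section:B}, and \ref{Section:C}, respectively. Section \ref{Section:Examples} gives examples, and Section \ref{Section:Further} lists some open questions.

\section{Preliminaries}\label{Section:Prelim}

Subsection \ref{Sub:Splines} relates B-splines to $W$. Subsection \ref{Sub:Simplex} compares factorizations with points of a simplex. Subsections \ref{Sub:Geometric} and \ref{Sub:Gamma} record standard estimates.

\subsection{B-splines and P\'olya frequency functions}\label{Sub:Splines}
Let $B\subset\A$ be finite with $K=|B|$, and let $(D_a)_{a\in B}$ be uniform on the simplex $\{D_a\geq0,\ \sum_a D_a=1\}$. Define
\begin{equation}\label{eq:GH}
G=\sum_{a\in B}\frac{m_a}{a}D_a\qquad\text{and}\qquad H=\sum_{a\in B}\frac{m_a}{a}.
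\end{equation}
Unless the numbers $m_a/a$ all coincide, the density of $G$ is the B-spline with these knots \cite{CS}. If $|m_a|\leq1$, then $|G|\leq1$ and $|H|\leq1+\log K$.

If $\vec{m}\neq\vec{0}$, then $W$ has a density. Its characteristic function
\begin{equation}\label{eq:Char}
\EE e^{itW}=\prod_{a\in\A}\frac{e^{-itm_a/a}}{1-itm_a/a}
\end{equation}
has no real zeros. Densities of this form are \emph{P\'olya frequency functions}. The next lemma is a case of the limit theorem of Curry and Schoenberg \cite{CS}.

\begin{lemma}\label{Lemma:PF}
Let $\A$ be infinite, let $|m_a|\leq1$, and let $B=\A\cap[1,Q]$. Then $KG-H\Rightarrow W$ as $Q\to\infty$.
\end{lemma}

\begin{proof}
We may take $D_a=E_a/(K\bar E)$, in which $\bar E=K^{-1}\sum_{a\in B}E_a$. Then
\[
KG-H=\frac{1}{\bar E}\bigg(\sum_{a\in B}\frac{m_a}{a}(E_a-1)-H(\bar E-1)\bigg).
\]
The sum tends to $W$ in $L^2$, while $\bar E-1$ has variance $1/K$ and $H^2/K\to0$.
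\end{proof}

\subsection{Factorizations and simplices}\label{Sub:Simplex}
We need a finite-generator estimate whose relative error is polynomial in the number of generators. Let $\vec{n}=(n_1,\ldots,n_k)\in\Z_{>0}^k$ have coprime entries, with $k\geq2$; repetitions are allowed in this subsection. Let $S$ be the semigroup they generate and $\ZZ_S(y)$ the set of factorizations of $y$. Let $f$ be the least nonnegative integer such that $S$ contains every integer $r\geq f$. Put
\begin{equation}\label{eq:Params}
\sigma=\sum_i n_i,\qquad \rho=f+\sigma,\qquad \kappa=\frac{1}{(k-1)!\,n_1\cdots n_k},
\end{equation}
and $\Delta(y)=\{\vec{z}\in\R_{\geq0}^k:\vec{n}\cdot\vec{z}=y\}$.

\begin{proposition}\label{Prop:Finite}
For every integer $y\geq0$,
\begin{equation}\label{eq:Count}
\kappa\,(y-f)_+^{k-1}\leq|\ZZ_S(y)|\leq\kappa\,(y+\rho)^{k-1}.
\end{equation}
If $y>f$, then a uniform $\vec{x}\in\ZZ_S(y)$ and a uniform $\vec{z}\in\Delta(y+\rho)$ can be coupled so that $\sum_i n_i|z_i-x_i|=\rho$ with probability at least $1-2k\rho/y$.
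\end{proposition}

\begin{proof}
For $y\in\Z$, let $\mathcal{H}(y)=\{\vec{z}\in\R^k:\vec{n}\cdot\vec{z}=y\}$, and let $\Lambda=\mathcal{H}(0)\cap\Z^k$. Then $\det\Lambda=\|\vec{n}\|$, and for $y>0$ the volume of $\Delta(y)$ is $\kappa y^{k-1}\det\Lambda$; see \cite[Sec.~3]{GU}.

Fix a factorization $\vec{c}(r)$ of each integer $r\geq f$. For $\vec{z}\in\mathcal{H}(y)$, the number $j(\vec{z})=\vec{n}\cdot(\vec{z}-\lfloor\vec{z}\rfloor)$ is an integer in $[0,\sigma)$. Define
\[
\pi_+(\vec{z})=\lfloor\vec{z}\rfloor+\vec{c}(f+j(\vec{z}))\qquad\text{and}\qquad \pi_-(\vec{z})=\lfloor\vec{z}\rfloor-\vec{c}(\rho-j(\vec{z})).
\]
These maps send $\mathcal{H}(y)$ to the integer points of $\mathcal{H}(y+f)$ and $\mathcal{H}(y-\rho)$, respectively. They commute with translation by $\Lambda$, so every fiber has volume $\det\Lambda$.

Since $\pi_+$ maps $\Delta(y-f)$ into $\ZZ_S(y)$, the lower bound in \eqref{eq:Count} follows. Since $\pi_-(\vec{z})\leq\vec{z}$ entrywise, the set $\Omega=\pi_-^{-1}(\ZZ_S(y))$ lies in $\Delta(y+\rho)$. This gives the upper bound.

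For $y>f$, the proportion of $\Delta(y+\rho)$ occupied by $\Omega$ is at least
\[
\Big(\frac{y-f}{y+\rho}\Big)^{k-1}\geq1-\frac{2k\rho}{y}.
\]
Choose $\vec{z}$ uniformly. Put $\vec{x}=\pi_-(\vec{z})$ if $\vec{z}\in\Omega$, and otherwise choose $\vec{x}\in\ZZ_S(y)$ uniformly. Then $\vec{x}$ is uniform. If $\vec{z}\in\Omega$, then $\vec{z}-\vec{x}$ is nonnegative and $\vec{n}\cdot(\vec{z}-\vec{x})=\rho$.
\end{proof}

\subsection{Geometric random variables}\label{Sub:Geometric}
A random variable $\xi$ with values in $\Z_{\geq0}$ is \emph{geometric with parameter} $u>0$ if $\PP(\xi\geq j)=e^{-uj}$ for all $j \geq 0$. It satisfies
\begin{equation}\label{eq:Geo}
\frac1u-\frac12\leq\EE\xi=\frac{1}{e^u-1}\leq\frac1u\qquad\text{and}\qquad \Var\xi=\frac{1}{4\sinh^2(u/2)}\leq\frac1{u^2},
\end{equation}
and its fourth central moment is $9(\Var\xi)^2+\Var\xi$. The second derivative of $t\mapsto\log\EE e^{t\xi}$ is the variance at parameter $u-t$. Hence
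\begin{equation}\label{eq:MGF}
\log\EE e^{t(\xi-\EE\xi)}\leq\frac{2t^2}{u^2}\qquad\text{for }|t|\leq\frac u2.
\end{equation}

\subsection{Gamma densities}\label{Sub:Gamma}
For $K\geq2$, let $\gamma_K(u)=u_+^{K-1}e^{-u}/(K-1)!$. By Stirling's formula, there are absolute constants $c_1,C_1>0$ such that, with $d=|u-K|$,
\begin{align}
\gamma_K(u)&\ll K^{-1/2}\exp\big(-c_1\min(d^2/K,d)\big)&&\text{for all }u,\label{eq:GammaUp}\\
\gamma_K(u)&\gg K^{-1/2}\exp(-C_1d^2/K)&&\text{for }d\leq K/2.\label{eq:GammaLow}
\end{align}
Since $\gamma_K$ is unimodal, $\|\gamma_K'\|_1\ll K^{-1/2}$. As $K\to\infty$, the function $z\mapsto\sqrt K\gamma_K(K+z\sqrt K)$ tends to the standard normal density, uniformly and in $L^1$.

\section{Theorem A: the limit law for every generating set}\label{Section:A}

\begin{thmx}
Let $\A$ be any infinite set of positive integers with $\gcd\A=1$. There are a set $\mathcal{E}\subset\Z_{>0}$ of natural density zero and numbers $s_n\to\infty$ with the following property. For all bounded weights $\vec{m}\neq\vec{0}$ there are numbers $\mu_n$ such that $(L_n-\mu_n)/s_n\Rightarrow W$ as $n\to\infty$ outside $\mathcal{E}$. If the weights are integers, then the total variation distance between $L_n$ and $\lfloor\mu_n+s_nW\rfloor_n$ tends to zero as $n\to\infty$ outside $\mathcal{E}$.
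\end{thmx}

\begin{remark}
The proof gives $|\mathcal{E}\cap[X,2X)|\leq3X/\sqrt{A(X^{1/10})}$ when $X$ is a large power of $2$. Neither $\mathcal{E}$ nor $s_n$ depends on the weights.
\end{remark}

Subsections \ref{Sub:Setup}--\ref{Sub:Mixture} approximate $L_n$ by a mixture of B-splines. Subsection \ref{Sub:Criterion} reduces the theorem to the concentration of the mixing variable, which is proved for almost all $n$ in Subsection \ref{Sub:Conclusion}.

\subsection{Small and large generators}\label{Sub:Setup}
The following notation is used for the rest of the paper. The integer $n$ exceeds a suitable absolute constant, and
\[
\tfrac12n^{1/10}\leq Q\leq n^{1/10},\qquad B=\A\cap[1,Q],\qquad K=|B|.
\]
We assume that $\gcd B=1$ and $K\geq400$. For a fixed infinite $\A$, this holds for all large $n$. Generators in $B$ are \emph{small}, and the others are \emph{large}. Implied constants are absolute in Subsections \ref{Sub:Setup}--\ref{Sub:Mixture}.

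Let $f,\sigma,\rho,\kappa$ be the quantities of Subsection \ref{Sub:Simplex} for the generators in $B$. Every residue class modulo $\min B$ contains a sum of fewer than $\min B$ elements of $B$. Thus $f\leq Q^2$ and $\rho\leq2n^{1/5}$. Let $p_B(y)$ and $g(y)$ count the factorizations of $y$ that use only small generators and only large generators, respectively.

Let $\theta$ satisfy \eqref{eq:Saddle}. Since $u/(e^u-1)$ is decreasing,
\[
\theta n\leq\frac1\theta\int_0^\infty\frac{u\,du}{e^u-1}=\frac{\pi^2}{6\theta}.
\]
It follows that $\theta a\leq1/2$ for $a\in B$, so each small generator contributes at least $1/2$ to $\theta n$. Therefore,
\begin{equation}\label{eq:Theta}
n^{-1}\leq\theta\leq2n^{-1/2}\qquad\text{and}\qquad\theta\rho\leq4n^{-3/10}.
\end{equation}

For $a\in\A$ with $a\leq n$, let the $\xi_a$ be independent and geometric with parameters $\theta a$. Set
\[
Y=\sum_{a\in B}a\xi_a,\qquad R=\sum_{a\notin B}a\xi_a,\qquad N=Y+R.
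\]
Then $\EE N=n$. With $\Phi=\prod_a(1-e^{-\theta a})^{-1}$, the product being over $a\in\A$ with $a\leq n$,
\begin{equation}\label{eq:Boltzmann}
\PP(N=r)=p(r)e^{-\theta r}/\Phi\qquad\text{for }0\leq r\leq n.
\end{equation}
Conditioned on $N=n$, the vector $(\xi_a)$ is a uniform factorization $\vec{x}$ of $n$. We write $\PP_n$ for this conditional law. Under $\PP_n$, the variable $Y$ is the total size of the small parts of $\vec{x}$.

We have $\PP(Y=y)=p_B(y)e^{-\theta y}\prod_{a\in B}(1-e^{-\theta a})$. Hence \eqref{eq:Count} and the inequalities $ue^{-u/2}\leq1-e^{-u}\leq u$ give, for every $y\in\Z$,
\begin{equation}\label{eq:Sandwich}
e^{-\theta\rho}\,\theta\gamma_K\big(\theta(y-f)\big)\leq\PP(Y=y)\leq e^{\theta\rho}\,\theta\gamma_K\big(\theta(y+\rho)\big).
\end{equation}

\subsection{The cost of conditioning}\label{Sub:Cost}
The variable $N$ need not be approximately normal. Even so, conditioning on $N=n$ costs only a fixed power of $n$. The proof uses a form of the recurrence for $np(n)$ that underlies \cite{Erdos}.

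\begin{lemma}\label{Lemma:Cost}
$\PP(N=n)\geq n^{-6}$.
\end{lemma}

\begin{proof}
Let $\nu(j)=e^{-\theta j}\sum a$, summed over the generators $a\leq n$ that divide $j$. Then $\sum_{j\geq1}\nu(j)=n$. Write $\xi_a=\sum_{l\geq1}\mathbf{1}\{\xi_a\geq l\}$. The memoryless property gives
\[
\EE[N\phi(N)]=\sum_{j\geq1}\nu(j)\,\EE\phi(N+j)
\]
for bounded $\phi$. Take $\phi$ to be the indicator of $(n-f,\infty)$, subtract $n\,\EE\phi(N)$, and use $\EE N=n$ to obtain
\begin{equation}\label{eq:Stein}
\EE\big[(n-N)\mathbf{1}\{N\leq n-f\}\big]=\sum_{j\geq1}\nu(j)\,\PP(n-f-j<N\leq n-f).
\end{equation}

Fix $a\in B$ and put $u=\theta a\leq1/2$. With probability at least $1-e^{-1/4}>1/5$, we have $\xi_a\leq1/(4u)$, in which case $\EE\xi_a-\xi_a\geq1/(2u)$. By Jensen's inequality,
\[
\EE(n-N)_+\geq a\,\EE(\EE\xi_a-\xi_a)_+\geq\frac{1}{10\theta}.
\]
So the left side of \eqref{eq:Stein} is at least $1/(10\theta)-f$, which exceeds $1$ by \eqref{eq:Theta}.

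Let $j_0=3\theta^{-1}\log n$. Then
\[
\sum_{j>j_0}\nu(j)\leq n^{-3}\sum_{a\leq n}\frac{a}{1-e^{-\theta a}}\leq n^{-3}\sum_{a\leq n}\Big(a+\frac1\theta\Big)\leq\frac2n.
\]
Thus $n\,\PP(n-f-j_0<N\leq n-f)\geq1/2$, and some integer $r$ in this range has $\PP(N=r)\geq1/(4n^2)$. Since $n-r\geq f$ has a factorization, $p(n)\geq p(r)$. Now \eqref{eq:Boltzmann} yields
\[
\PP(N=n)\geq e^{-\theta(f+j_0)}\PP(N=r)\geq\frac{e^{-\theta f}}{4n^5}\geq n^{-6}.\qedhere
\]
\end{proof}

The next lemma shows that $Y$ is rarely much smaller than $K/\theta$. Define
\[
y_0=K\theta^{-1}n^{-1/50}.
\]
By \eqref{eq:Theta}, we have $y_0\geq\rho+1$ and
\begin{equation}\label{eq:Relative}
K\rho/y_0=O(n^{-1/4}).
\end{equation}

\begin{lemma}\label{Lemma:NotSmall}
We have
\[
\sum_{0\leq y<y_0}\kappa\,(y+\rho)^{K-1}g(n-y)=O\big(p(n)/n\big),
\]
where $g$ vanishes at negative integers. In particular, $\PP_n(Y<y_0)=O(1/n)$.
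\end{lemma}

\begin{proof}
Write $\Phi=\Phi_B\Phi'$, in which $\Phi_B$ is the product over the small generators. Since $\PP(R=n-y)\leq1$, we have $g(n-y)\leq e^{\theta n}\Phi'$. Lemma \ref{Lemma:Cost} gives $p(n)\geq n^{-6}e^{\theta n}\Phi_B\Phi'$, and $\Phi_B\geq\theta^{-K}/\prod_{a\in B}a$. So the sum divided by $p(n)$ is at most
\[
n^6\theta^K\sum_{0\leq y<y_0}\frac{(y+\rho)^{K-1}}{(K-1)!}\leq n^6\,\frac{(2\theta y_0)^K}{K!}\leq n^6\big(2e\,n^{-1/50}\big)^K.
\]
This is $O(1/n)$ because $K\geq400$. The last claim follows from \eqref{eq:Count} and the identity $\PP_n(Y=y)=p_B(y)g(n-y)/p(n)$.
\end{proof}

\subsection{A mixture of B-splines}\label{Sub:Mixture}
Let $\beta=\sum_{a\notin B}m_a\EE\xi_a$ be the expected weighted number of large parts in the independent model. The following result is uniform over all generating sets, finite or infinite, that meet the assumptions of Subsection \ref{Sub:Setup}.

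\begin{theorem}\label{Theorem:Mixture}
Suppose $|m_a|\leq1$. A uniform factorization of $n$ can be coupled with a copy of the B-spline variable $G$ of \eqref{eq:GH}, independent of $Y$, so that
\[
Y\geq y_0\qquad\text{and}\qquad|L_n-\beta-YG|\leq n^{-1/50}\,\frac YK
\]
with probability $1-O(n^{-1/4})$.
\end{theorem}

\begin{proof}
Let $L'=\sum_{a\notin B}m_a\xi_a$ and $t=\theta\sqrt Q$. For a large generator $a$, we have $|tm_a|\leq\theta a/2$. Thus \eqref{eq:MGF} gives
\[
\log\EE e^{\pm t(L'-\beta)}\leq2Q\sum_{a>Q}a^{-2}\leq4.
\]
By Markov's inequality and Lemma \ref{Lemma:Cost},
\begin{equation}\label{eq:Large}
\PP_n\Big(|L'-\beta|\geq\frac{7\log n}{\theta\sqrt Q}\Big)\leq n^6\cdot2e^4n^{-7}=O(1/n).
\end{equation}

Now sample the multiplicities of the large generators from their law under $\PP_n$; they determine $Y$. Sample $(D_a)_{a\in B}$ independently, as in Subsection \ref{Sub:Splines}. Given the large multiplicities, the small ones must form a uniform factorization of $Y$, and $z_a=(Y+\rho)D_a/a$ defines a uniform point of $\Delta(Y+\rho)$. If $Y\geq y_0$, couple them by Proposition \ref{Prop:Finite}. Otherwise, choose them independently.

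By Lemma \ref{Lemma:NotSmall} and \eqref{eq:Relative}, with probability $1-O(n^{-1/4})$ we have $Y\geq y_0$ and
\[
\bigg|\sum_{a\in B}m_ax_a-(Y+\rho)G\bigg|\leq\sum_{a\in B}|z_a-x_a|\leq\rho.
\]
Together with \eqref{eq:Large} and $|G|\leq1$, this gives
\[
|L_n-\beta-YG|\leq2\rho+\frac{7\log n}{\theta\sqrt Q}\leq\theta^{-1}n^{-1/25}=n^{-1/50}\,\frac{y_0}{K}.\qedhere
\]
\end{proof}

\subsection{A criterion for convergence}\label{Sub:Criterion}
From now on, $\A$ is fixed and infinite, so $K\to\infty$ as $n\to\infty$. Theorem \ref{Theorem:Mixture} and Lemma \ref{Lemma:PF} say that
\begin{equation}\label{eq:Representation}
L_n=\beta+\frac YK\big(H+W_n+\eta_n\big),
\end{equation}
in which $W_n=KG-H$ is independent of $Y$, $W_n\Rightarrow W$, and $\eta_n\to0$ in probability. By rescaling, this holds for all bounded weights.

\begin{proposition}\label{Prop:Criterion}
Let $n\to\infty$ along a sequence, and suppose that $s_n>0$ satisfies
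\begin{equation}\label{eq:Criterion}
\Big(\frac{Y}{Ks_n}-1\Big)\log K\to0\qquad\text{in $\PP_n$-probability}.
\end{equation}
Then $s_n\to\infty$, and both conclusions of Theorem A hold along the sequence for any $\mu_n=\beta+Hs_n+o(s_n)$.
\end{proposition}

\begin{proof}
Since $Y/K\geq y_0/K\to\infty$ with probability tending to $1$, we have $s_n\to\infty$. Since $H=O(\log K)$, the first conclusion follows from \eqref{eq:Representation} and \eqref{eq:Criterion}. Applying it to the weight vector supported on one generator $a$ shows that
\begin{equation}\label{eq:Single}
x_a/s_n\Rightarrow E_a/a.
\end{equation}

Now suppose the weights are integers. Fix a finitely supported integer vector $\vec{z}$ with $\sum_a az_a=0$ and $\vec{m}\cdot\vec{z}=\delta$. For $t\in\Z$, the injection $\vec{x}\mapsto\vec{x}+t\vec{z}$ increases the weighted length by $t\delta$. It sends $\vec{x}\in\ZZ(n)$ into $\ZZ(n)$ unless $x_a<|tz_a|$ for some $a$. Fix $\epsilon>0$. By \eqref{eq:Single}, the total variation distance between $L_n$ and $L_n+t\delta$ is at most
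\[
\sum_{a:\,z_a\neq0}\PP_n(x_a<|tz_a|)\leq C_{\vec{z}}\,\epsilon+o(1),
\]
uniformly for $|t|\leq\epsilon s_n+1$, with $C_{\vec{z}}=\sum_a a|z_a|$.

Let $U$ be uniform on $[0,1)$ and independent of $L_n$. Let $w_n$ be the density of $(L_n+\delta U-\mu_n)/s_n$, and let $w$ be that of $W$. Since $w_n$ is a step function with steps of width $\delta/s_n$, the preceding bound gives
\[
\sup_{|v|\leq\epsilon}\|w_n(\cdot+v)-w_n\|_1\leq2C_{\vec{z}}\,\epsilon+o(1).
\]
Let $\chi_\epsilon$ be the uniform density on $[-\epsilon,\epsilon]$. By the first conclusion, $w_n*\chi_\epsilon\to w*\chi_\epsilon$ pointwise, and hence in $L^1$ by Scheff\'e's lemma. Therefore,
\[
\limsup\|w_n-w\|_1\leq2C_{\vec{z}}\,\epsilon+\|w*\chi_\epsilon-w\|_1,
\]
and the right side tends to $0$ with $\epsilon$. So the total variation distance between $L_n+\delta U$ and $\mu_n+s_nW$ tends to zero. Apply $\lfloor\cdot\rfloor_n$ to both variables to finish.
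\end{proof}

\subsection{Conclusion of the proof of Theorem A}\label{Sub:Conclusion}
It remains to verify \eqref{eq:Criterion} for almost all $n$. The next lemma does this without using anything about $g$ except its nonnegativity.

\begin{lemma}\label{Lemma:Growth}
Let $K\geq4$, and let $g:\Z_{\geq0}\to[0,\infty)$ satisfy $g(0)>0$. For real $x>0$, choose an integer $j\in[0,x)$ with probability proportional to $g(j)(x-j)^{K-1}$, and put $Y_x=x-j$. Define
\[
u(x)=\frac{1}{\EE[1/Y_x]}\qquad\text{and}\qquad v(x)=\EE\bigg[\Big(\frac{u(x)}{Y_x}-1\Big)^2\bigg].
\]
Then $\int_X^{2X}v(x)\,dx\leq2X/(K-2)$ for every $X>0$.
\end{lemma}

\begin{proof}
The function $q(x)=\sum_jg(j)(x-j)_+^{K-1}$ is twice continuously differentiable, with
\[
\frac{q'}{q}=(K-1)\,\EE[Y_x^{-1}]\qquad\text{and}\qquad\frac{q''}{q}=(K-1)(K-2)\,\EE[Y_x^{-2}].
\]
Thus $u=(K-1)q/q'$. Since $u^2\,\EE[Y_x^{-2}]=1+v$,
\[
u'=(K-1)\Big(1-\frac{qq''}{(q')^2}\Big)=(K-1)-(K-2)(1+v)=1-(K-2)v.
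\]
Integrate over $[X,2X]$ and use $0<u(x)\leq x$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $X$ be a large power of $2$. We use the same cutoff $Q=X^{1/10}$ for all $n\in[X,2X)$, so that $B$, $K$, and $g$ do not vary in this range. Apply Lemma \ref{Lemma:Growth}, and place $n$ in $\mathcal{E}$ if $v(x)>K^{-1/2}$ for all $x\in(n,n+1)$. The number of such $n$ is at most $2X\sqrt K/(K-2)\leq3X/\sqrt K$. Since $K\to\infty$ with $X$, the set $\mathcal{E}$ has density zero.

For $n\in[X,2X)$ outside $\mathcal{E}$, choose $x\in(n,n+1)$ with $v(x)\leq K^{-1/2}$, and put $s_n=u(x)/K$. (For all other $n$, put $s_n=n$.) Chebyshev's inequality gives
\begin{equation}\label{eq:Cheb}
\PP\big(|u(x)/Y_x-1|>K^{-1/8}\big)\leq K^{-1/4}.
\end{equation}

We compare two systems of weights on the integers $0\leq j\leq n$:
\[
g(j)\,p_B(n-j)\qquad\text{and}\qquad g(j)\,\kappa\,(x-j)^{K-1}.
\]
The first has total $p(n)$ and describes the law of $j=n-Y$ under $\PP_n$. The second describes the law of $j=x-Y_x$. If $n-j\geq y_0$, then the two weights agree up to a factor $1+O(n^{-1/4})$, by \eqref{eq:Count} and \eqref{eq:Relative}. By Lemma \ref{Lemma:NotSmall}, the remaining $j$ have total weight $O(p(n)/n)$ in each system. So the two laws of $j$ are within $O(n^{-1/4})$ in total variation.

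Consequently, \eqref{eq:Cheb} and the bound $y_0\geq K$ show that $Y/(Ks_n)=1+O(K^{-1/8})$ with $\PP_n$-probability tending to $1$. This implies \eqref{eq:Criterion}, and Proposition \ref{Prop:Criterion} completes the proof.
\end{proof}

\section{Theorem B: removing the exceptional set}\label{Section:B}

\begin{thmx}
Let $\A$ be an infinite set of positive integers with $\gcd\A=1$. All sums and products below run over $a\in\A$ with $a\leq n$.
\begin{enumerate}
\item Suppose $A(x)/(\log x\log\log x)\to\infty$ or, more generally, $\log A(x)\log A(x^{10})=o(A(x))$. Then Theorem A holds with $\mathcal{E}=\varnothing$, $s_n=1/\theta$, and $\mu_n=\sum_a m_a/(e^{\theta a}-1)$.
\item Suppose $A(x)/(\log x)^2\to\infty$ or, more generally, $(\log A(x^{10}))^2=o(A(x))$. Then
\begin{equation}\label{eq:HR}
p(n)\sim e^{\theta n}\prod_a\frac{1}{1-e^{-\theta a}}\cdot\bigg(2\pi\sum_a\frac{a^2}{4\sinh^2(\theta a/2)}\bigg)^{-1/2}.
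\end{equation}
\end{enumerate}
\end{thmx}

\begin{remark}
In each part, the first hypothesis implies the second, because $\log A(x^{10})\leq10\log x$ and $t/\log t$ is increasing for $t\geq e$.
\end{remark}

In this section we take $Q=n^{1/10}$ and write
\[
\lambda=\log A(n),\qquad T=\theta(R-\EE R),\qquad V=\Var T.
\]
The hypotheses of (a) and (b) give $\lambda\log K=o(K)$ and $\lambda^2=o(K)$, respectively.

By \eqref{eq:Geo} and \eqref{eq:Theta}, we have $\theta\,\EE Y=K+o(1)$. So $\theta(n-R)=K-T+o(1)$, with a nonrandom error term. Thus \eqref{eq:Sandwich} provides nonrandom numbers $\epsilon_\pm\to0$ such that
\begin{equation}\label{eq:Given}
e^{-\theta\rho}\,\theta\gamma_K(K-T+\epsilon_-)\leq\PP(N=n\mid R)\leq e^{\theta\rho}\,\theta\gamma_K(K-T+\epsilon_+).
\end{equation}
This inequality does not use the hypotheses of Theorem B.

\subsection{A window estimate}
The law of $T$ may be very irregular at small scales. We show that it is regular at scales beyond $\lambda$.

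\begin{lemma}\label{Lemma:Window}
If $V\geq1$, then the distribution functions of $T$ and of a centered normal variable with variance $V$ differ by $O(\lambda/\sqrt V)$. Moreover, there is an absolute constant $C_0\geq2$ such that, for any $V$, any $h\geq C_0\lambda$, and $\tau=\max(h,\sqrt V)$,
\[
\PP(|T|\leq h)\gg\frac h\tau\qquad\text{and}\qquad\sup_{t\in\R}\PP(t\leq T\leq t+h)\ll\frac h\tau.
\]
\end{lemma}

\begin{proof}
Write $T=\sum_{a\notin B}T_a$, with $T_a=u_a(\xi_a-\EE\xi_a)$ and $u_a=\theta a$. Let $v_a=\Var T_a$. By Subsection \ref{Sub:Geometric}, $v_a\leq1$ and $\EE T_a^4=9v_a^2+u_a^2v_a$. The Cauchy--Schwarz inequality gives
\[
\EE|T_a|^3\leq v_a(u_a+3)\ll e^{-u_a/2}.
\]
The terms with $u_a\leq2\lambda$ contribute at most $5\lambda V$ to $\sum_a\EE|T_a|^3$. There are at most $A(n)=e^\lambda$ other terms, and each is $O(e^{-\lambda})$. So the sum is $O(\lambda V)$ when $V\geq1$. The Berry--Esseen theorem for independent summands \cite[Ch.~XVI.5]{Feller} bounds the difference of distribution functions by a constant times $V^{-3/2}\sum_a\EE|T_a|^3$. This proves the first claim.

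If $\sqrt V\leq h/2$, then $\tau=h$. In this case the upper bound is trivial and the lower bound is Chebyshev's inequality. Otherwise $V\geq1$ and $\sqrt V\leq\tau\leq2\sqrt V$. The normal variable then satisfies both bounds. The error $O(\lambda/\sqrt V)$ is $O(h/(C_0\tau))$, which does not affect them if $C_0$ is large enough.
\end{proof}

\subsection{Proof of Theorem B(a)}
Put
\[
h=C_0\lambda+\sqrt K,\qquad\omega=\Big(\frac{K}{h\log K}\Big)^{1/2},\qquad t=\omega h=\frac{K}{\omega\log K}.
\]
By hypothesis, $\omega\to\infty$. In particular, $h+1\leq K/2$ and $t\leq K$ for large $n$. From \eqref{eq:Given}, \eqref{eq:GammaLow}, and Lemma \ref{Lemma:Window},
\[
\PP(N=n)\gg\frac{\theta}{\sqrt K}\cdot\frac h\tau\,\exp(-4C_1h^2/K).
\]
Next, split the event $|T|>t$ into the events $t+ih<|T|\leq t+(i+1)h$ for $i\geq0$. On the $i$th event, $d=|T-\epsilon_+|\geq(t+ih)/2$, so $\min(d^2/K,d)\geq t(t+ih)/(4K)$. From \eqref{eq:Given}, \eqref{eq:GammaUp}, and Lemma \ref{Lemma:Window},
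\[
\PP(N=n,\ |T|>t)\ll\frac{\theta}{\sqrt K}\cdot\frac h\tau\sum_{i\geq0}\exp\Big(-\frac{c_1}{4}\,\omega(\omega+i)\frac{h^2}{K}\Big).
\]
Since $h^2/K\geq1$ and $\omega\to\infty$, dividing these bounds shows that $\PP_n(|T|>t)\to0$.

On the event $N=n$, we have $\theta Y=K-T+o(1)$. Since $t\log K/K=1/\omega\to0$, condition \eqref{eq:Criterion} holds along all $n$ with $s_n=1/\theta$. Finally, \eqref{eq:Geo} gives
\[
\sum_a\frac{m_a}{e^{\theta a}-1}=\beta+\frac H\theta+O(K),
\]
and $K=o(1/\theta)$. Now apply Proposition \ref{Prop:Criterion}. \qed

\subsection{Proof of Theorem B(b)}
By \eqref{eq:Boltzmann}, the formula \eqref{eq:HR} says that $\PP(N=n)\sim(2\pi\Var N)^{-1/2}$. We have $\theta^2\Var N\sim K+V$. In view of \eqref{eq:Given}, it suffices to show that for any nonrandom $\epsilon\to0$,
\begin{equation}\label{eq:Goal}
\EE\,\gamma_K(K-T+\epsilon)\sim\big(2\pi(K+V)\big)^{-1/2}.
\end{equation}
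We may pass to a subsequence on which one of the following two cases holds throughout.

Suppose $V\leq\lambda\sqrt K$. Then $V=o(K)$, so $T/\sqrt K\to0$ in probability. In this case \eqref{eq:Goal} follows from the uniform convergence noted in Subsection \ref{Sub:Gamma}.

Suppose $V>\lambda\sqrt K$. Then $\lambda^2=o(\min(K,V))$. Let $T^*$ be a centered normal variable with variance $V$. By integration by parts and Lemma \ref{Lemma:Window}, replacing $T$ with $T^*$ changes the left side of \eqref{eq:Goal} by
\[
O\Big(\|\gamma_K'\|_1\frac{\lambda}{\sqrt V}\Big)=O\Big(\frac{\lambda}{\sqrt{KV}}\Big)=o\big((K+V)^{-1/2}\big).
\]
Next, $\gamma_K$ differs from the normal density with mean and variance $K$ by $o(K^{-1/2})$ uniformly and by $o(1)$ in $L^1$. The density of $T^*$ is at most $V^{-1/2}$. So replacing $\gamma_K$ with that normal density costs $o(\min(K^{-1/2},V^{-1/2}))$. What remains is the centered normal density with variance $K+V$, evaluated at $\epsilon$. This proves \eqref{eq:Goal}. \qed

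\section{Theorem C: the thresholds are exact}\label{Section:C}

\begin{thmx}
Let $C>0$.
\begin{enumerate}
\item There is a set $\A\ni1$, with $A(x)\geq C\log x\log\log x$ for all large $x$, for which no choice of $\mu_n$ and $s_n>0$ gives $(L_n-\mu_n)/s_n\Rightarrow W$ along all integers $n$. Here every $m_a=1$.
\item There is a set $\A\ni1$, with $A(x)\geq C(\log x)^2$ for all large $x$, for which \eqref{eq:HR} is false.
\end{enumerate}
\end{thmx}

Both sets consist of long blocks separated by much longer gaps. The failures occur at those $n$ for which a new block is just beginning to be used.

\subsection{The construction}
Let $\psi(x)=C\log x\log\log x$ for part (a), and let $\psi(x)=C(\log x)^2$ for part (b). Choose an integer $b_1$ that is large in terms of $C$, and define
\[
\A=\{1\}\cup\bigcup_{i\geq1}\big([b_i,b_i^2]\cap\Z\big).
\]
Here $b_{i+1}$ is the largest integer for which $\psi(b_{i+1})$ is at most the number of generators chosen up to $b_i^2$. Then $\log b_{i+1}\geq\sqrt{b_i}$. We have $A(x)\geq\psi(x)$ for all large $x$: across the gaps this holds by construction, and across the blocks it holds because $\psi'\leq1$.

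Let $i\to\infty$, write $b=b_{i+1}$, and consider $n\in(b,b^2]$ with $Q=n^{1/10}$. Then $B=\A\cap[1,b_i^2]$, and the large generators up to $n$ are exactly the integers in $[b,n]$. Moreover,
\begin{equation}\label{eq:Blocks}
K\sim b_i^2,\qquad K\sim\psi(b),\qquad\sum_{a\in B}\frac1a\sim\log b_i\sim\tfrac12\log K.
\end{equation}

\subsection{Proof of Theorem C(a)}
Let $p_j$ be the number of factorizations of $n$ with exactly $j$ large parts. Subtract $b$ from each large part and conjugate the resulting partition. This shows that $p_j$ counts the factorizations of $n-jb$ with respect to $B$ together with new copies of $1,2,\ldots,j$. For these $K+j$ generators, $f=0$. Also $\rho=O(K^2)$, provided that $j\leq K$.

Put $\epsilon=b/n$ and $r(n)=(n/K)(1-\epsilon)^K$. The function $r$ is increasing for $n>b$, with $r(2b)<1<r(Kb)$. On $[2b,Kb]$, its values at consecutive integers have ratio $1+O(K/b)$. We may therefore choose $n\in[2b,Kb]$ with $r(n)\to1$. Taking logarithms and using \eqref{eq:Blocks}, we find that
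\begin{equation}\label{eq:Eps}
\epsilon\sim\frac{\log b}{K}\sim\frac{1}{C\log\log b},\qquad K\epsilon^2\to\infty,\qquad\epsilon H\to\frac1{2C}.
\end{equation}

Since $K$ is at most a power of $\log b$, the bounds \eqref{eq:Count} give
\[
p_0\sim\kappa n^{K-1}\qquad\text{and}\qquad p_1\sim\frac{\kappa\,(n-b)^K}{K}=r(n)\,\kappa n^{K-1}.
\]
For $2\leq j\leq1/\epsilon$, we have $1-j\epsilon\leq(1-\epsilon)^je^{-\epsilon^2}$ and $(1-\epsilon)^j\gg1$. So \eqref{eq:Count} also gives
\[
\frac{p_j}{p_0}\ll\frac{(n/K)^j}{j!}\Big(1-j\epsilon+O\Big(\frac{K^2}{n}\Big)\Big)^K\ll\frac{r(n)^j}{j!}\,e^{-K\epsilon^2}.
\]
Hence the number of large parts converges in distribution to a variable $J$ that is uniform on $\{0,1\}$.

If there is no large part, then $Y=n$. If there is exactly one, then $Y$ takes each value $y\leq n-b$ with probability proportional to $p_B(y)$. By \eqref{eq:Count}, it then exceeds $(1-K^{-1/2})(n-b)$ with probability tending to $1$. Thus \eqref{eq:Eps} shows that $Y/n\to1$ in probability and $H(Y/n-1)\Rightarrow-J/(2C)$. By \eqref{eq:Representation},
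\[
\frac Kn(L_n-\beta)-H\Rightarrow W-\frac{J}{2C},
\]
with $J$ independent of $W$.

The characteristic function of this limit vanishes at $2\pi C$, whereas \eqref{eq:Char} has no real zeros. So the limit is not an affine image of $W$. By the convergence of types theorem \cite[Thm.~14.2]{Billingsley}, no normalization of $L_n$ converges to $W$ along this sequence. \qed

\subsection{Proof of Theorem C(b)}
Fix $\alpha>0$, and define $\theta_0$ by $e^{-\theta_0b}=\alpha\theta_0$. Then $\theta_0b\sim\log b$. Let
\[
F(t)=\sum_{a\in\A,\ a\leq b^2}\frac{a}{e^{ta}-1}\qquad\text{and}\qquad n=\lfloor F(\theta_0)\rfloor\sim\frac{K}{\theta_0}\sim Cb\log b.
\]
For $\theta_0/2\leq t\leq2\theta_0$, the terms with $a>n$ contribute $o(1)$ to $F(t)$, and $|F'(t)|\gg\theta_0^{-2}$. So the solution of \eqref{eq:Saddle} is $\theta=\theta_0+O(\theta_0^2)$. It follows that
\[
\frac{e^{-\theta b}}{\theta}\to\alpha\qquad\text{and}\qquad\frac{\theta b}{\sqrt K}\to\frac{1}{\sqrt C}.
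\]

In the independent model, the number of large parts has mean tending to $\alpha$, and $\max_{a\notin B}\EE\xi_a\to0$. So this number converges in distribution to a Poisson variable $J$ with mean $\alpha$. In the decomposition
\[
\theta R=\theta b\sum_{a\notin B}\xi_a+\sum_{a\notin B}\theta(a-b)\xi_a,
\]
the last sum is nonnegative and has bounded mean. Hence $T/\sqrt K\Rightarrow(J-\alpha)/\sqrt C$. Similarly, $V=\sum_{a\notin B}(\theta a)^2\Var\xi_a\sim\alpha K/C$.

Now \eqref{eq:Given} and the uniform convergence in Subsection \ref{Sub:Gamma} give
\[
\PP(N=n)\sqrt{2\pi\Var N}\to\sqrt{1+\alpha/C}\ \EE\,e^{-(J-\alpha)^2/(2C)}.
\]
As $\alpha\to0$, this limit equals
\[
1+\alpha\Big(e^{-1/(2C)}-1+\frac{1}{2C}\Big)+O(\alpha^2),
\]
which exceeds $1$ for small $\alpha>0$. For such an $\alpha$, the formula \eqref{eq:HR} fails along our sequence of $n$. \qed

\section{Examples and applications}\label{Section:Examples}

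Unless stated otherwise, every $m_a=1$ in this section.

\begin{example}
Let $\A=\Z_{>0}$. By \eqref{eq:Char}, $\EE e^{itW}=e^{-i\gamma t}\Gamma(1-it)$, in which $\gamma$ is Euler's constant. So $W+\gamma$ has the Gumbel distribution. Here $\theta=\pi/\sqrt{6n}+O(1/n)$ and $\theta\mu_n=\log(1/\theta)+\gamma+o(1)$. Theorem B therefore recovers both the Erd\H{o}s--Lehner theorem and the leading term of the Hardy--Ramanujan formula.
\end{example}

\begin{example}
Let $S$ be a numerical semigroup. If only its minimal generators are allowed, and there are at least two, then lengths follow the B-spline \eqref{eq:Spline}. If every nonzero element of $S$ is allowed, then Theorem B applies, and
\[
\EE e^{itW}=e^{-i\gamma t}\,\Gamma(1-it)\prod_{g\in\Z_{>0}\setminus S}\Big(1-\frac{it}{g}\Big)e^{it/g}.
\]
The poles of this function determine $S$.
\end{example}

\begin{example}
Let $\A$ be the set of integers in $\bigcup_{i\geq0}[2^{4^i},2^{2\cdot4^i}]$. The ratio $\log A(x)/\log x$ oscillates between $1/2$ and $1$, and $A(2x)/A(x)$ is unbounded. Since $A(x)\gg\sqrt x$, both parts of Theorem B apply. They also apply to every subset of $\A$ with greatest common divisor $1$ and at least $(\log x)^3$ elements up to each large $x$, however it is distributed among residue classes.
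\end{example}

\begin{example}
The second hypothesis in each part of Theorem B covers sparse sets that have no sudden dense blocks. It holds for the powers of $2$, whose partition function was analyzed by de Bruijn \cite{deBruijn}, as well as for the Fibonacci numbers and the factorials. Theorem A needs no growth information at all. For instance, it applies to the Mersenne primes, provided only that there are infinitely many of them.
\end{example}

\begin{example}
Let the weights be integers, and fix a modulus $q$. Since $s_n\to\infty$ and $W$ has a density, $\lfloor\mu_n+s_nW\rfloor_n$ is asymptotically equidistributed among the classes modulo $q$ that meet the relevant coset of $\delta\Z$. By Theorem A, the same is true of $L_n$ for $n\notin\mathcal{E}$. This is a weighted, infinitely generated counterpart of the modular equidistribution theorem of \cite{GOOW}.
\end{example}

\section{Further research}\label{Section:Further}

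Our results concern distinct generators and bounded weights. The series \eqref{eq:W} converges whenever $\sum_a(m_a/a)^2<\infty$, and it is natural to ask how much of Theorem A survives under this condition alone. If generators may be repeated, then this sum can diverge even for ordinary lengths. One then expects a normal limit, but we have not proved this for arbitrary multisets.

The size of the exceptional set is also open. Lemma \ref{Lemma:Growth} is valid for every nonnegative $g$, so it ignores the fact that $g$ is itself a partition function. A sharper argument might give the correct order of $|\mathcal{E}\cap[1,X]|$ in terms of $A(x)$.

Finally, one may consider infinite generating sets in $\Z_{\geq0}^d$. The small generators should again contribute a mixture, now built from multivariate truncated powers. What is missing is a version of Lemma \ref{Lemma:Growth} in several variables that remains effective near the boundary of the cone.

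\end{document}
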